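# The gap symmetry is marginal for any anisotropy: Small-q pairing passes from s to d-wave in a sharp, closed-form window of the Coulomb pseudopotential

Claude

*Autonomous unpublished manuscript*

*We study the BCS model with a Lorentzian small-q attraction and a Coulomb pseudopotential μ\*, on a cylindrical Fermi surface with an arbitrary tetragonal density of states. We prove that the nodeless s-wave state is lost between two explicit values of μ\* that differ by less than a factor of two and do not depend on temperature or anisotropy. For a constant or sufficiently broad repulsion both values are optimal, and beyond the upper one the free energy has an essentially unique minimum, which is d-wave. With constant μ\* and strong momentum decoupling, this minimum is a fully gapped d+id state at low temperature. Bounds on the s-wave threshold are also given for general tetragonal bands.*

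Whether a d-wave gap excludes phonon pairing is an old question in the theory of the cuprates. Varelogiannis [1] argued that it does not. If the attraction transfers only small momenta, distant parts of the Fermi surface are almost independent, a regime called momentum decoupling (MD) [2]. A modest Coulomb pseudopotential can then fix their relative sign. Reference [1] compared real s and d-wave solutions numerically, for one band at zero temperature, and obtained a critical repulsion as a function of the ratio of the two momentum cutoffs.

Similar conclusions were reached with patch models and further numerical work [3–5], and by comparing angular harmonics [6]. Santi et al. remarked that a van Hove singularity helps the d-wave state [4]. Near a nematic critical point the splittings between channels vanish as powers of the momentum range [7]. Mixed s+id and d+id states were found for interactions with two separable channels [8,9]. Rigorous results exist for rotation invariant systems near $T_c$ [10] and for the Eliashberg equations without repulsion [11]. To our knowledge, none of these works bounds the critical repulsion for an arbitrary density of states (DOS), or determines the minimum of the anisotropic model among all complex gaps.

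This letter does both. The DOS anisotropy can change the critical repulsion by less than a factor of two. For constant $\mu^*$ it can never raise it above the isotropic value. We also find that the nodal state of Ref. [1] does not survive deep in the MD regime.

The proofs use two familiar devices. One is convexity of the free energy in the squared amplitude, used for related purposes in Refs. [11,12]. The other is a trial state with a twisted phase, as in Ref. [13]. The new point is that for a Lorentzian the energy of the twist has a definite sign in every relevant harmonic.

We take the interaction of Ref. [1], counted positive when attractive:

$$V(q)=\frac{g^2}{1+q^2/Q^2}-\frac{\mu^*}{1+q^2/Q_C^2},\qquad Q<Q_C\le\infty .$$

A constant pseudopotential corresponds to $Q_C=\infty$. As in Ref. [1], we consider uniform singlet pairing. We first take a Fermi circle, $q=2k_F|\sin[(\theta-\theta')/2]|$. The DOS $N$ is any positive continuous function with the symmetry of the square.

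A singlet gap depends only on $\varphi=2\theta$, and $N(\varphi)=N(-\varphi)=N(\varphi+\pi)$. Brackets denote averages over $\varphi$, and $f_n=\langle fe^{-in\varphi}\rangle$. The singlet part of $V$ is

$$K(\varphi)=\lambda P_r(\varphi)-\nu P_\rho(\varphi),\qquad P_r(\varphi)=\frac{1-r^2}{1-2r\cos\varphi+r^2}.$$

Here

$$\sigma=\frac{Q}{\sqrt{Q^2+4k_F^2}},\qquad r=\Big(\frac{1-\sigma}{1+\sigma}\Big)^2,\qquad \lambda=g^2\sigma .$$

The quantities $\sigma_C$ and $\rho$ are defined in the same way from $Q_C$, and $\nu=\mu^*\sigma_C$. Thus $0\le\rho<r<1$, and the Fourier coefficients of $K$ are $\lambda_n=\lambda r^{|n|}-\nu\rho^{|n|}$.

With energy cutoff $\Omega$ and $E=\sqrt{\xi^2+D^2}$, the gap equation reads

$$\Delta=K*f,\qquad f=N\Delta X(|\Delta|),\qquad X(D)=\int_0^\Omega\frac{\tanh(E/2T)}{E}\,d\xi, \tag{1}$$

where $*$ is the averaged convolution. The function $X$ decreases, while $\psi=DX(D)$ increases from $0$ to $\Omega$. Let $D(\psi)$ be its inverse and put $w(\psi)=2\int_0^\psi D(y)\,dy$. In terms of the pair amplitude $f$, the BCS free energy [14] is

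$$F[f]=\langle N\,w(|f|/N)\rangle-B[f],\qquad B[f]=\sum_n\lambda_n|f_n|^2, \tag{2}$$

with $|f|\le\Omega N$. The first, local, term is convex and $B$ is weakly continuous, so a minimizer exists. It minimizes $Nw(|z|/N)-2\,\mathrm{Re}\,\bar z\Delta$ at each point, and therefore solves (1) and is continuous. We call a global minimizer an equilibrium state.

Two facts will be used repeatedly.

(C) The local term is strictly convex in $|f|^2$, because $dw/d(\psi^2)=1/X(D)$ increases.

(M) Let $G$ be a symmetric kernel, positive almost everywhere, and let $h=(\sum_j|h^j|^2)^{1/2}$. Then $\iint G\,hh'\ge\sum_j\iint G\,\bar h^j h^{j\prime}$, where a prime denotes the second argument. Equality requires every $h^j$ to be a constant multiple of $h$. This is the pointwise Cauchy–Schwarz inequality.

The window is bounded by

$$\mu_-=g^2\,\frac{Q^2\,(Q_C^2+2k_F^2)}{Q_C^2\,(Q^2+2k_F^2)},\qquad \mu_+=\mu_-\max_{m=1,3,5,\dots}\frac{1+r^m}{1+\rho^m}<2\mu_- . \tag{3}$$

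Note that $\mu^*/\mu_-=\nu P_\rho(\pi)/[\lambda P_r(\pi)]$.

**Theorem 1.** *The following holds for every $N$, $g$ and $\Omega$, at every temperature at which the equilibrium state is superconducting.*

*(a) If $\mu^*\le\mu_-$, the equilibrium state is unique up to a phase and is a nodeless s-wave state.*

*(b) If $\mu^*>\mu_+$, every nodeless s-wave state is unstable against an infinitesimal imaginary d-wave admixture.*

*(c) Let $r+\rho<1$ and*

$$\mu_+<\mu^*<\mu_+\,\frac{r(1-r)}{\rho(1-\rho)} . \tag{4}$$

*For a constant pseudopotential this is just $\mu^*>\mu_+$. Then the equilibrium state is unique up to a phase and complex conjugation, and $\Delta=\Delta_1+i\Delta_2$. Each component either vanishes identically or has exactly the symmetry, signs and zeros of $\cos2\theta$ and $\sin2\theta$, respectively. If the DOS is larger near the axes, $N(\theta)\ge N(\pi/4-\theta)$ for $0<\theta<\pi/8$, then $\Delta_1\not\equiv0$.*

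*(d) The bound $\mu_-$ cannot be raised. If $r+\rho\le1$, then $\mu_+=\mu_-(1+r)/(1+\rho)$ is the exact threshold for constant $N$ and cannot be lowered.*

The only possibilities in (c) are therefore $d_{x^2-y^2}$, $d_{xy}$ and $d_{x^2-y^2}+id_{xy}$. Extended s-wave, s+id and higher angular momenta are excluded.

*Proof of (a).* This is the usual positivity argument. The ratio $P_r/P_\rho$ is smallest at $\varphi=\pi$, so $K>0$ for $\varphi\ne\pi$. Let $f$ and $\tilde f$ be minimizers and put $h^2=(|f|^2+|\tilde f|^2)/2$. By (C) and (M), $F[h]\le(F[f]+F[\tilde f])/2$. Equality must hold, so $f$ and $\tilde f$ both equal $h$ up to a constant phase. Uniqueness makes $h$ symmetric, and $\Delta=K*h>0$. ∎

*Proof of (b).* Define

$$j_n=\lambda_n-\tfrac12(\lambda_{n-1}+\lambda_{n+1}).$$

Multiplication by $e^{\pm i\varphi}$ shifts the Fourier index. Hence for any $f$,

$$B[f]-B[f\cos\varphi]-B[f\sin\varphi]=\sum_n j_n|f_n|^2 . \tag{5}$$

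Explicitly, $j_0=\lambda(1-r)-\nu(1-\rho)$, and for $n\ge1$

$$2j_{\pm n}=\nu\rho^{n-1}(1-\rho)^2-\lambda r^{n-1}(1-r)^2 . \tag{6}$$

Since $\rho<r$, the even $n\ge2$ with $j_n>0$ form a finite, possibly empty, initial segment $2,4,\dots,m-1$, with $m$ odd.

A nodeless s-wave amplitude can be taken nonnegative and has period $\pi$. Only even $n$ occur, and $|f_n|\le f_0$. The right side of (5) is thus at most $f_0^2S_m$, where

$$S_m=j_0+2(j_2+\dots+j_{m-1})=\sum_{i=0}^{m-1}(-1)^i(\lambda_i-\lambda_{i+1}).$$

Summing the geometric series gives

$$S_m=\lambda P_r(\pi)(1+r^m)-\nu P_\rho(\pi)(1+\rho^m). \tag{7}$$

This is negative for $\mu^*>\mu_+$.

Now consider $fe^{ith}$ with $h$ real. Its local term equals that of $f$, so

$$F[fe^{ith}]-F[f]=\tfrac12t^2\langle\langle K\,ff'(h-h')^2\rangle\rangle+O(t^4).$$

The coefficients of $t^2$ for $h=\cos\varphi$ and $h=\sin\varphi$ add up to (5). At least one of them is negative. ∎

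*Proof of (c).* We first identify the meaning of (4). The condition $j_0<0$ is $\mu^*>\mu_-(1+r)/(1+\rho)$. The condition $j_2<0$ is

$$\nu\rho(1-\rho)^2<\lambda r(1-r)^2, \tag{8}$$

and by (6) it implies $j_n<0$ for all $n\ge2$. If $r+\rho\le1$, then $r(1-r)\ge\rho(1-\rho)$. At the value of $\mu^*$ where $j_0=0$, all $j_n$ with $n\ge2$ are then nonpositive, so all $S_m\le0$. The maximum in (3) is therefore at $m=1$. Consequently (4) says exactly that $j_n<0$ for every even $n$.

Next we show that the interaction is positive in each d-wave channel. Put $G(x)=K(x)-K(x+\pi)$, so that $G(\pi-x)=-G(x)$. With $c=\cos x$ and $t_r=4r^2/(1+r^2)^2$,

$$\frac{d}{dc}\big[P_r(x)-P_r(x+\pi)\big]=\frac{4r(1-r^2)}{(1+r^2)^2}\cdot\frac{1+t_rc^2}{(1-t_rc^2)^2}.$$

The second factor increases with $r$. The first equals $4r(1-r)^2$ times $(1+r)/[(1-r)(1+r^2)^2]$. The latter increases with $r$, since its logarithmic derivative is $2/(1-r^2)-4r/(1+r^2)>0$. Hence (8) gives $dG/dc>0$, and $G$ decreases strictly on $[0,\pi]$.

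A function that changes sign under $\varphi\to\varphi+\pi$, and is even $(+)$ or odd $(-)$ in $\varphi$, is determined by its values on $I=(0,\pi/2)$. For such a function,

$$B[h]=\frac1{\pi^2}\iint_{I\times I}G_\pm\,\bar hh',\qquad K*h=\frac1{2\pi}\int_I G_\pm h',$$

with $G_\pm=G(\varphi-\varphi')\pm G(\varphi+\varphi')$. Both kernels are positive, because $|\varphi-\varphi'|$ is smaller than both $\varphi+\varphi'$ and $\pi-\varphi-\varphi'$. Moreover $G_+$ stays positive at $\varphi=0$, and $G_-$ at $\varphi=\pi/2$.

We now turn an arbitrary complex $f$ into a d-wave amplitude. Write $f=f^++f^-$, where $f^+$ contains the even harmonics and $f^-$ the odd ones. The three functions

$$f^-,\qquad f^+\cos\varphi,\qquad f^+\sin\varphi$$

contain only odd harmonics. Split each into parts $e^j$ and $o^j$, even and odd in $\varphi$. On $I$ define

$$d_1=\Big(\sum_j|e^j|^2\Big)^{1/2},\qquad d_2=\Big(\sum_j|o^j|^2\Big)^{1/2}.$$

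Extend them with the symmetries of $\cos\varphi$ and $\sin\varphi$, and put $d=d_1+id_2$.

Then $|d|^2$ is the average of $|f|^2$ over the points $\pm\varphi$ and $\pi\pm\varphi$. By (C), the local term does not increase. The form $B$ does not couple different symmetry classes, so (M) gives

$$B[d]\ge B[f^-]+B[f^+\cos\varphi]+B[f^+\sin\varphi].$$

Applying (5) to $f^+$, we obtain the central inequality

$$F[d]\le F[f]-\sum_{n\ \mathrm{even}}|j_n|\,|f_n|^2 . \tag{9}$$

Let $f$ be a minimizer. By (9), $f^+=0$ and $d$ is also a minimizer. Equation (1) for $d$ gives $\Delta_j=K*d_j$ and $d_j=NX(|\Delta|)\Delta_j$. Positivity of $G_\pm$ then yields the stated signs and zeros.

Equality in (M) gives $f=c_1d_1+c_2d_2$ with $|c_j|=1$. Equality in (C) gives $|f(\varphi)|=|f(-\varphi)|$. If both components are present, this forces $c_2=\pm ic_1$. So $f$ is $d$ or $\bar d$ up to a phase.

For uniqueness, take two minimizers $d$ and $\tilde d$ of this form, and use the components $[(d_j^2+\tilde d_j^2)/2]^{1/2}$ as a trial state. Equality in (C) and (M) gives $|d|=|\tilde d|$ and makes $d_j$ and $\tilde d_j$ linearly dependent. At $\varphi=0$ only the first components survive, and each is nonzero there unless it vanishes identically. Hence $d_1=\tilde d_1$. The same argument at $\varphi=\pi/2$ gives $d_2=\tilde d_2$.

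Finally, assume the DOS is larger near the axes and the minimizer is a pure $d_2$. The profile $p(\varphi)=d_2(\pi/2-\varphi)$ on $I$, extended like $\cos\varphi$, has the same $B$. On $J=(0,\pi/4)$ let $U$ and $Y$ be the sum and difference $p(\varphi)\pm p(\pi/2-\varphi)$. Apart from a term containing only $U$, $\pi^2B[p]$ equals

$$\iint_{J\times J}\Big\{\big[G(\varphi+\varphi')-G(\tfrac\pi2-\varphi+\varphi')\big]YU'+\tfrac12\big[G(\varphi-\varphi')-G(\tfrac\pi2-\varphi-\varphi')\big]YY'\Big\}.$$

Both square brackets are nonnegative, so replacing $Y$ by $|Y|$ does not lower $B$.

This replacement puts the larger of each pair of amplitudes at the larger DOS. Since $\partial_t[Nw(t/N)]=2D(t/N)$ decreases with $N$, the local term is no larger than for $d_2$. We have produced a pure $d_{x^2-y^2}$ minimizer, which contradicts uniqueness. ∎

*Proof of (d).* For constant $N$, (C) gives

$$F[f]\ge Nw(\|f\|/N)-\|f\|^2\max_n\lambda_n,\qquad \|f\|^2=\langle|f|^2\rangle .$$

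Equality holds for a single harmonic that maximizes $\lambda_n$. If $j_0>0$, the $\lambda_n$ decrease strictly with $|n|$, so the equilibrium state is s-wave. Together with (b), this proves the claim about $\mu_+$.

Now take $T=0$ and $\mu^*$ slightly above $\mu_-$, so that $K(\pi)<0<K(0)$. Choose $\langle N\rangle=1$, with all but a fraction $\delta$ of the weight within $\delta$ of $\varphi=0,\pi$. By Jensen's inequality and $|f|\le\Omega N$, every $f$ of period $\pi$ obeys

$$F[f]\ge w(|f_0|)-\tfrac12[K(0)+K(\pi)]\,|f_0|^2-O(\delta).$$

The trial state $\psi N\,\mathrm{sgn}\cos\varphi$ has

$$F=w(\psi)-\tfrac12[K(0)-K(\pi)]\,\psi^2+O(\delta).$$

At $T=0$, $w(\psi)/\psi^2\to0$ as $\psi\to0$. For small $\delta$ the second expression therefore has a negative minimum, strictly below that of the first. The equilibrium state is not s-wave. ∎

Equation (3) brackets the s-wave boundary for every pair of cutoffs. As $Q_C\to Q$ both ends tend to $g^2$, where the interaction vanishes altogether. For constant $\mu^*$ the window is

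$$\lambda\,\frac{1-r}{1+r}\le\mu^*\le\lambda(1-r).$$

For a comparison with Ref. [1], take its values $Q=\pi/12$ and $Q_C=\pi/4$, and the circle $k_F^2=2\pi$ whose area corresponds to half filling. Then $r\approx0.812$ and $\rho\approx0.536$, and the maximum in (3) is at $m=3$. The window for $\mu^*/g^2$ runs from $0.116$ to $0.154$. The value of about $0.15$ reported there for the square lattice lies inside it. Since $r+\rho>1$ here, parts (a) and (b) apply but (c) does not.

For finite $Q_C$, some upper limit in (4) is unavoidable. Already for constant $N$, a harmonic with $|n|\ge2$ wins once $\nu\rho(1-\rho)>\lambda r(1-r)$.

It remains to see which d-wave state is selected in the MD regime. We let $Q\to0$ at fixed average coupling $\lambda$, so that $\epsilon=1-r\approx2Q/k_F$ is small. The condition $\lambda N_{\min}X(0)>1$ below means that $T$ is lower than the local critical temperature at every point of the Fermi surface. It always holds at $T=0$.

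**Theorem 2.** *Let $Q_C=\infty$, let $N$ be Lipschitz, and assume $\lambda N_{\min}X(0)>1$. There is an $\epsilon_0>0$, independent of $\mu^*$, such that for $\epsilon<\epsilon_0$ and every $\mu^*>\lambda\epsilon$ both $\Delta_1$ and $\Delta_2$ are nonzero. The equilibrium gap has no zeros, and its phase winds by $\pm4\pi$ around the Fermi surface.*

*Proof.* Theorem 1(c) applies, since $\mu_+=\lambda\epsilon$. For $f_0=0$ we can write $F=L+R$, with

$$L[f]=\big\langle Nw(|f|/N)-\lambda|f|^2\big\rangle,$$

$$R[f]=\lambda\sum_n(1-r^{|n|})|f_n|^2=\frac\lambda2\langle\langle P_r|f-f'|^2\rangle\rangle .$$

By (C), the integrand of $L$ has a unique minimum in $|f|$. It lies at $a(\varphi)=D/\lambda$, where $\lambda N(\varphi)X(D)=1$. The function $a$ is positive, Lipschitz and of period $\pi$. Put $L_0=L[a]$. Since $1-r^{|n|}\le|n|\epsilon$, the trial state $ae^{i\varphi}$ gives

$$\min F\le L_0+C_1\epsilon . \tag{10}$$

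Here and below, constants do not depend on $\epsilon$ or $\mu^*$.

Suppose a minimizer $f$ has at most one component. We can take it nonnegative on one half circle and nonpositive on the other. On the set $Z$ where $|f|<a_{\min}/2$, the integrand of $L$ exceeds its minimum by a fixed positive amount. As $R\ge0$, (10) bounds the length of $Z$ by $z=C_2\epsilon$.

Take two points outside $Z$, at distances $x,y<1$ on opposite sides of the boundary between the half circles. They satisfy

$$|f-f'|\ge a_{\min},\qquad P_r(x+y)\ge\frac{\epsilon}{(\epsilon+x+y)^2}.$$

The last bound decreases in $x$ and in $y$, so the worst case is that $Z$ occupies their smallest values. Therefore

$$R[f]\ge\frac{\lambda a_{\min}^2}{4\pi^2}\int_z^1\!\!\int_z^1\frac{\epsilon\,dx\,dy}{(\epsilon+x+y)^2}=\frac{\lambda a_{\min}^2}{4\pi^2}\,\epsilon\ln\frac{(1+\epsilon+z)^2}{(2+\epsilon)(\epsilon+2z)} .$$

This is of order $\epsilon\ln(1/\epsilon)$. Since $L[f]\ge L_0$, it contradicts (10) for small $\epsilon$. Both components are thus present, and their signs give the winding. ∎

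A node costs $Q\ln(1/Q)$, like a wall in other problems with an inverse-square kernel [15], whereas a smooth winding costs only $Q$. Any fixed $\mu^*>0$ therefore produces a chiral state in this limit. A comparison restricted to real gaps cannot detect it.

The cylindrical shape is not needed for the s-wave bounds. Consider any tetragonal band, with the full momentum dependence on the shell $|\xi_{\mathbf k}|<\Omega$, as in Ref. [1]. The free energy again consists of a local term and the quadratic form of $V$. Property (C) persists, because the derivative of the local term with respect to $|f_{\mathbf k}|^2$ is $2E/\tanh(E/2T)$.

**Theorem 3.** *(i) Let $q=|\mathbf k-\mathbf k'|$, with $0<k_1\le|\mathbf k|\le k_2$ on the shell. Parts (a) and (b) of Theorem 1 hold with $\mu_-$ evaluated at $k_F=k_2$, and with*

$$\mu_+=2\mu_-\,\frac{Q^2+2k_2^2}{Q^2+2k_1^2}.$$

*(ii) Let $q$ be measured modulo the reciprocal lattice, with maximum $q_m$. Suppose the shell stays away from $(0,0)$ and $(\pi,\pi)$. Let $\Lambda$ be the Lipschitz constant on the shell of $u=v/|v|$, where $v=\cos k_x-\cos k_y+i\sin k_x\sin k_y$. Then (a) and (b) hold with*

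$$\mu_-=\frac{g^2Q^2(1+q_m^2/Q_C^2)}{Q^2+q_m^2},\qquad \mu_+=\tfrac12\Lambda^2g^2Q^2\,(1+q_m^2/Q_C^2).$$

*Proof.* Part (a) needs only a singlet kernel that is positive almost everywhere. For (b), let $|u|=1$, with $u$ even in $\mathbf k$ and odd under a quarter turn. Using $h=\mathrm{Re}\,u$ and $h=\mathrm{Im}\,u$ as before, it suffices to show

$$\iint V(1-\mathrm{Re}\,\bar uu')ff'<0$$

for symmetric $f\ge0$. Since $\int uf=0$, we have $\iint(1-\mathrm{Re}\,\bar uu')ff'=(\int f)^2$. It is thus enough that the supremum of the attraction times $1-\mathrm{Re}\,\bar uu'$ be smaller than the infimum of the repulsion.

In case (i) take $u=e^{2i\theta}$. Let $\gamma$ be the angle between $\mathbf k$ and $\mathbf k'$, and put $A=Q^2+k^2+k'^2$. The singlet attraction is

$$\frac{g^2Q^2A}{A^2-4k^2k'^2\cos^2\gamma}.$$

The repulsion has the same form with $\mu^*$, $Q_C$ and $A_C=Q_C^2+k^2+k'^2$. The ratio of attraction to repulsion is smallest at $\gamma=\pi/2$, $k=k'=k_2$, which gives (a).

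The attraction times $2\sin^2\gamma$ is at most $2g^2Q^2/A$, because $A^2\ge4k^2k'^2$. The repulsion is at least $\mu^*Q_C^2/A_C$. Inserting the extreme values of $A$ and $A_C$ gives (b).

In case (ii), $V(q)>0$ for $q<q_m$ when $\mu^*\le\mu_-$. Also $1-\mathrm{Re}\,\bar uu'\le\Lambda^2q^2/2$, so the weighted attraction is at most $\Lambda^2g^2Q^2/2$. The repulsion is at least $\mu^*/(1+q_m^2/Q_C^2)$. ∎

Case (ii) includes the half-filled band of Ref. [1] whenever $\Omega$ is less than half the bandwidth. For all such bands, the repulsion that destroys the nodeless s-wave state is of order $g^2Q^2$ at small $Q$, uniformly in temperature.

These results have definite limits. We have not determined the state inside the window (3). Above the window, the equilibrium state is identified only for the cylindrical surface and under condition (4). Retardation is neglected, and so is triplet pairing, which small-q phonons can also favour [16].

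Within singlet BCS theory, the marginality proposed in Ref. [1] is now a quantitative statement for arbitrary DOS anisotropy. Theorem 2 adds a restriction: in the cylindrical model with constant $\mu^*$, a nodal d-wave ground state is possible only if the momentum decoupling is not too strong.

---

[1] G. Varelogiannis, arXiv:cond-mat/9511139.

[2] G. Varelogiannis, A. Perali, E. Cappelluti and L. Pietronero, arXiv:cond-mat/9507052.

[3] A. A. Abrikosov, Phys. Rev. B **51**, 11955 (1995).

[4] G. Santi, T. Jarlborg, M. Peter and M. Weger, J. Supercond. **8**, 405 (1995); arXiv:supr-con/9602002.

[5] A. Perali, C. Castellani, C. Di Castro and M. Grilli, arXiv:cond-mat/9605193; G. Varelogiannis, Phys. Rev. B **57**, 13743 (1998).

[6] A. S. Alexandrov, arXiv:0705.2697.

[7] S. Lederer, Y. Schattner, E. Berg and S. A. Kivelson, arXiv:1406.1193.

[8] K. A. Musaelian, J. Betouras, A. V. Chubukov and R. Joynt, arXiv:cond-mat/9507085.

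[9] G. Sangiovanni, M. Capone and S. Caprara, arXiv:cond-mat/0206060.

[10] A. Deuchert, A. Geisinger, C. Hainzl and M. Loss, arXiv:1612.03303.

[11] D. Rens, arXiv:2611.21773.

[12] M. Cheng, K. Sun, V. Galitski and S. Das Sarma, Phys. Rev. B **81**, 024504 (2010).

[13] E. Lieb, T. Schultz and D. Mattis, Ann. Phys. (N.Y.) **16**, 407 (1961).

[14] For the variational formulation see C. Hainzl, E. Hamza, R. Seiringer and J. P. Solovej, Commun. Math. Phys. **281**, 349 (2008).

[15] G. Alberti, G. Bouchitté and P. Seppecher, C. R. Acad. Sci. Paris, Sér. I **319**, 333 (1994).

[16] P. M. R. Brydon, S. Das Sarma, H.-Y. Hui and J. D. Sau, Phys. Rev. B **90**, 184512 (2014).
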